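# Synchronization by adaptive coupling with a nearly minimal number of sensors for every flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** This Letter determines, flow by flow, how many sensors are needed to make the synchronization error of two spatially extended systems decrease at a prescribed rate at every instant. The minimum over all linear measurements is the number $m$ of unstable directions of a quadratic form. We prove that point sensors, selected by an explicit rule from the state of the response system, nearly attain this minimum. For Burgers' equation the rule uses at most $2m+2$ sensors. On a sawtooth profile this is a bounded number per shock, at any Reynolds number. For the two-dimensional periodic Navier–Stokes equations, a rule based on the local oscillation of the vorticity is optimal up to a logarithmic factor. Both couplings synchronize exponentially from arbitrary initial states. In terms of the Grashof number $G$, the second uses $O(G^{2/3})$ sensors on time average, against $O(G\log G)$ in the standard nudging theorem.

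PACS numbers: 05.45.Xt, 47.10.ad, 47.40.Nm

Synchronization allows one dynamical system to reproduce the state of another from partial information [1]. It underlies chaotic communication, feedback control and data assimilation. For spatially extended systems the information comes from sensors, and their number sets the cost of a coupling. Junge and Parlitz [2] coupled such systems through local averages. Wei [3] proposed to select the sensors and their strengths adaptively from the local gradient, and applied this to shock capturing for Burgers' equation and to periodic shear layers. The evidence in Ref. [3] is numerical and does not say how many sensors are needed.

The rigorous theory mostly concerns uniform arrays. For periodic two-dimensional flow, Azouani, Olson and Titi [4] proved synchronization with $O(G\log G)$ sensors, and Jones and Titi [5] showed that $O(G)$ nodes are determining. The attractor dimension has the smaller bound $O(G^{2/3}\log^{1/3}G)$ [6]. For analytic forces, generic nodes in comparable number distinguish the points of the attractor [7], but this gives no coupling. Flow-dependent determining wavenumbers [8], moving observers [9] and adaptive gains [10] have also been studied. To our knowledge, no earlier placement rule has been shown to be nearly optimal for each individual flow.

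The purpose of this Letter is to construct such rules for the two equations considered in Ref. [3]. We use a critical length and count disjoint unstable regions, as in the Fefferman–Phong theory of Schrödinger operators [11]. The main new step is to carry this out for the enstrophy balance, where the potential is a trace-free matrix of distributions and the test fields must be divergence free.

We consider a drive $u$ and a response $v$ with the same force,

$$u_t=F(u)+f,\qquad v_t=F(v)+f+c, \tag{1}$$

where $c$ is the coupling. The error $w=v-u$ is measured in a Hilbert norm, $E(w)=\langle w,w\rangle$. For both equations below,

$$\tfrac12\dot E=-\mathcal Q_v(w)+\langle c,w\rangle , \tag{2}$$

where the quadratic form $\mathcal Q_v$ depends only on the response. It is the Reynolds–Orr form of energy stability theory [12]. We call a coupling *$\sigma$-contractive at $v$* if

$$\mathcal Q_v(w)-\langle c,w\rangle\ge\sigma E(w)\quad\text{for all }w. \tag{3}$$

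The error then decreases at rate $\sigma$, whatever the state of the drive.

Let $m=m(v,\sigma)$ be the largest dimension of a space on which $\mathcal Q_v(w)<\sigma E(w)$ for $w\neq0$. A coupling *uses $n$ readings* if $c=0$ whenever $n$ linear functionals of $w$ vanish. The functionals may be nonlocal and may depend on $v$, and $c$ may be nonlinear. If $n<m$, all the functionals vanish on some nonzero element of that space, and (3) fails. Hence

$$\text{every }\sigma\text{-contractive coupling uses at least }m(v,\sigma)\text{ readings.} \tag{4}$$

Projections on the $m$ lowest eigenfunctions of $\mathcal Q_v$ attain this bound, but they are nonlocal measurements. We show that point measurements do almost as well. Throughout, $\|\cdot\|$ is the $L^2$ norm and $\nu>0$ is the viscosity.

We begin with Burgers' equation, $F(u)=\nu u_{xx}-uu_x$ on $(0,1)$, with $u=v=0$ at both ends. With $E=\|w\|^2$, integration by parts gives (2) with

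$$\mathcal Q_v(w)=\nu\|w_x\|^2+\tfrac12\int v_xw^2\,dx .$$

To place the sensors, set $W=\frac12\|v\|_\infty+\sqrt{\nu\sigma}$ and integrate

$$\nu p'=-\nu\sigma-(p+v/2)^2,\qquad p(0)=3W, \tag{5}$$

from left to right. Each time $p$ reaches $-3W$ inside $(0,1)$, put a sensor there and reset $p$ to $3W$. This gives points $x_1<\dots<x_N$. The coupling is

$$c=-6W\sum_{i=1}^N\,[v(x_i)-u(x_i)]\,\delta(x-x_i). \tag{6}$$

**Theorem 1.** *For every $v\in H^1_0(0,1)$ and $\sigma>0$, the coupling (6) is $\sigma$-contractive at $v$, and $m\le N\le2m+2$.*

*Proof.* The function $q=p+v/2$ satisfies $q'=v_x/2-\sigma-q^2/\nu$ between sensors and jumps by $6W$ at each sensor. Integrating the derivative of $qw^2$ over $(0,1)$ gives the ground-state identity

$$\mathcal Q_v(w)-\sigma\|w\|^2+6W\sum_iw(x_i)^2=\nu\|w_x-qw/\nu\|^2. \tag{7}$$

This proves (3), and $N\ge m$ follows from (4).

Put $x_0=0$. Since $\nu|p'|\le(|p|+W)^2$,

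$$x_i-x_{i-1}\ge\nu\int_{-3W}^{3W}\frac{dp}{(|p|+W)^2}=\frac{3\nu}{2W}.$$

For $2\le i\le N-1$, continue the solution of (5) on $(x_{i-1},x_i)$ in both directions without resetting. Outside this interval $\nu|p'|\ge(|p|-W)^2$, so $p$ blows up within a distance $\nu/(2W)$ on each side.

Write $q=\nu y'/y$, where $\nu y''=(v_x/2-\sigma)y$. The two blow-up points are zeros of $y$, and they lie strictly inside

$$J_i=\Big(x_{i-1}-\frac{3\nu}{4W},\ x_i+\frac{3\nu}{4W}\Big)\subset(0,1).$$

The lowest Dirichlet eigenvalue of $\mathcal Q_v$ on $J_i$ is therefore less than $\sigma$. The intervals $J_i$ with even $i$ are disjoint, so $m\ge\lfloor(N-1)/2\rfloor$. ∎

The rule needs very few sensors for shocks. Suppose that $v$ consists of rising ramps separated by $n$ viscous shock layers at points $s_j$, in the sense that

$$v_x\ge2\sigma-\sum_{j=1}^n\frac{a_j^2}{2\nu}\operatorname{sech}^2\frac{a_j(x-s_j)}{2\nu}. \tag{8}$$

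Imposing $w(s_j)=0$ lowers $m$ by at most $n$. On each resulting interval, the diagonal of the Dirichlet Green function of $-\partial_x^2$ is at most the distance to the nearest $s_j$. Bargmann's trace bound [13] then gives

$$m\le n+\frac1\nu\int\min_j|x-s_j|\,\Big(\sigma-\frac{v_x}2\Big)_+dx\le(1+2\ln2)\,n .$$

Thus $N\le5n+2$, independently of $\nu$.

If equality holds in (8) for one interior layer of strength $a$, a tent function of width $O(\nu/a)$ centered on the shock has $\mathcal Q_v<\sigma E$. A fixed array of point sensors that is contractive wherever the shock lies therefore needs at least of order $a/\nu$ sensors.

We next consider the Navier–Stokes equations on $\mathbb R^2/\mathbb Z^2$,

$$v_t+v\cdot\nabla v+\nabla\pi=\nu\Delta v+f+c,\qquad\nabla\cdot v=0,$$

with $c=0$ for the drive. All velocity fields are divergence free and have zero mean. Put

$$\omega=\operatorname{curl}v,\qquad\xi=\operatorname{curl}w,\qquad E=\|\xi\|^2=\|\nabla w\|^2,\qquad D=\|\nabla\xi\|^2=\|\nabla^2w\|^2 .$$

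The equation $\xi_t+u\cdot\nabla\xi+w\cdot\nabla\omega=\nu\Delta\xi+\operatorname{curl}c$ gives (2), with $\langle c,w\rangle=-\int c\cdot\Delta w$ and

$$\mathcal Q_v(w)=\nu D+B_\omega(w),\qquad B_\omega(w)=-\int\omega\,w\cdot\nabla\xi=-\int\omega\,\mathcal L(w\otimes w). \tag{9}$$

The last equality is Basdevant's form of the nonlinearity [14], where for a symmetric matrix field $A$,

$$\mathcal LA=(\partial_1^2-\partial_2^2)A_{12}+\partial_1\partial_2(A_{22}-A_{11}).$$

On a square, the common kernel of $\partial_1^2-\partial_2^2$ and $\partial_1\partial_2$ is

$$\mathcal P=\operatorname{span}\{1,\ x_1,\ x_2,\ x_1^2+x_2^2\}.$$

Vorticities in $\mathcal P$ do not amplify errors, so we measure oscillation modulo $\mathcal P$. Distances below are taken in the maximum norm, and $S(x,r)$ is the open square with center $x$ and half-side $r$. Define

$$\operatorname{osc}(x,r)=\min_{p\in\mathcal P}\|\omega-p\|_{L^2(S(x,r))}.$$

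This quantity is continuous and increases with the square. If $A$ is supported in $S(x,r)$, then

$$\Big|\int\omega\,\mathcal LA\Big|\le C\operatorname{osc}(x,r)\,\|\nabla^2A\|. \tag{10}$$

Here and below $C$ denotes absolute positive constants, unless stated otherwise.

The ratio $r\operatorname{osc}(x,r)/\nu$ is a local Reynolds number. For a threshold $K>0$ and a cap $0<R\le1/8$, define the critical radius

$$\rho_{K,R}(x)=\max\{r\le R:\ r\operatorname{osc}(x,r)\le K\nu\}.$$

Equality holds in the constraint whenever $\rho_{K,R}<R$. The radius is 1-Lipschitz in $x$, because $S(y,r-|x-y|)\subset S(x,r)$. Changing $\omega$ to $\omega'$ changes $\operatorname{osc}$ by at most $\|\omega-\omega'\|$, so the corresponding radii satisfy

$$\Big|\frac1{\rho_{K,R}}-\frac1{\rho'_{K,R}}\Big|\le\frac{\|\omega-\omega'\|}{K\nu}. \tag{11}$$

Taking $\omega'=0$ gives $1/\rho_{K,R}\le1/R+\|\omega\|/(K\nu)$.

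Let $\sigma\ge\nu$, and let $\kappa\le1/64$ be a small absolute constant, fixed in the proof below. The scheme uses

$$\rho=\rho_{\kappa,R},\qquad R=\sqrt{\kappa\nu/\sigma}.$$

Choose a continuous function $0\le\theta\le1$ that equals 1 on $[8,24]$ and vanishes outside $(4,32)$. For each dyadic point $z$ of the torus, set

$$\varepsilon_z=\nu\sum_{h=2^{-k}:\ z\in h\mathbb Z^2}h^{-2}\,\theta\big(\rho(z)/h\big).$$

The sensors are the points with $\varepsilon_z>0$, and $N$ denotes their number. The coupling is

$$c=-\sum_z\varepsilon_z\,\mathsf T(x-z)\,[v(z)-u(z)], \tag{12}$$

where $\mathsf T\in L^2$ is the periodic Stokeslet,

$$\mathsf T(x)=\sum_{k\in2\pi\mathbb Z^2\setminus\{0\}}|k|^{-2}\Big(I-\frac{k\otimes k}{|k|^2}\Big)e^{ik\cdot x}.$$

Consequently

$$-\langle c,w\rangle=\Sigma:=\sum_z\varepsilon_z|w(z)|^2 .$$

The sensor spacing is comparable to $\rho$ and the strength scales as $\nu/\rho^2$. Where $\rho<R$, this is a fixed multiple of the local root-mean-square oscillation of the vorticity. The rule thus gives a quantitative form to the adaptivity proposed in Ref. [3].

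**Theorem 2.** *For every $v\in H^1$ and $\sigma\ge\nu$, the coupling (12) is $\sigma$-contractive at $v$. Its number of sensors satisfies*

$$\frac m2\le N\le C\,(1+m)\,\log\Big(2+\frac{\|\omega\|}{\sqrt{\nu\sigma}}\Big), \tag{13}$$

*where $m=m(v,\sigma)$. Moreover,*

$$N\le C\Big[\frac\sigma\nu+\Big(\frac{\|\nabla^j\omega\|}{\nu}\Big)^{2/(j+2)}\Big],\qquad j=0,1,2. \tag{14}$$

The two sides of (13) refer to the same flow, the same viscosity and the same rate. The upper bound rests on the following lemma, which says that a large local Reynolds number forces an unstable direction.

**Lemma.** *For each $M\ge1$ there is $K\ge1$ with the following property. Let $r\le1/8$ and suppose that*

$$\operatorname{osc}(x,2r)\le M\operatorname{osc}(x,r),\qquad r\operatorname{osc}(x,r)\ge K\nu .$$

*Then $\mathcal Q_v(\nabla^\perp\psi)<0$ for some $\psi\in C_c^\infty(S(x,2r))$.*

*Proof.* Write $S_r=S(0,r)$. Suppose that no $K$ works. Rescale to $r=1$, subtract an element of $\mathcal P$, and normalize. We obtain functions $\omega_n\in L^2(S_2)$ orthogonal to $\mathcal P$, with $\|\omega_n\|\le M$ and oscillation 1 on $S_1$. We also obtain numbers $\eta_n\to0$ such that

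$$\mathcal Q_n(w):=B_{\omega_n}(w)+\eta_n\|\nabla^2w\|^2\ge0$$

for all $w=\nabla^\perp\psi$ with $\psi\in C_c^\infty(S_2)$. Along a subsequence, $\omega_n$ converges weakly to some $\omega_\infty\perp\mathcal P$, and $B_{\omega_\infty}\ge0$ on these fields.

We first show that $\omega_\infty=0$. For $\chi\in C_c^\infty(S_2)$, take $\psi=\chi\cos(k\cdot x)$ and $\psi=\chi\sin(k\cdot x)$. The two tensors $w\otimes w$ add up to

$$\chi^2\,k^\perp\otimes k^\perp+\nabla^\perp\chi\otimes\nabla^\perp\chi .$$

Dividing by $|k|^2$ and letting $|k|\to\infty$ gives

$$-\int\omega_\infty\,\mathcal L(\chi^2e\otimes e)\ge0\quad\text{for every unit vector }e.$$

The expressions for $e$ and $e^\perp$ sum to zero, since $\mathcal L(\chi^2I)=0$. Each of them therefore vanishes. Every test function is a difference of two squares $\chi^2$. The choices $e=(1,0)$ and $e=(1,1)/\sqrt2$ now give $\partial_1\partial_2\omega_\infty=0$ and $(\partial_1^2-\partial_2^2)\omega_\infty=0$. Thus $\omega_\infty\in\mathcal P$, and so $\omega_\infty=0$.

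We next show that the convergence is strong on $S_1$. For $j=1,2$, fix an admissible field $w_j$ equal to the coordinate vector $e_j$ on $S_{3/2}$. Weak convergence gives $\mathcal Q_n(w_j)\to0$. By (10) and the algebra property of $H^2$, we have $\mathcal Q_n(w)\le C(M)\|\nabla^2w\|^2$.

Apply the Cauchy–Schwarz inequality to the nonnegative form $\mathcal Q_n$. For $w=\nabla^\perp\psi$ with $\psi\in C_c^\infty(S_{3/2})$, it gives

$$\Big|\int\omega_n\,\partial_j\Delta\psi\Big|=2|\mathcal Q_n(w_j,w)|\le o(1)\,\|\psi\|_{H^3},$$

uniformly in $\psi$. Hence $\Delta^2\omega_n\to0$ in $H^{-4}(S_{3/2})$. By compactness, $\omega_n\to0$ in $H^{-1}$ as well.

Let $\zeta\in C_c^\infty(S_{3/2})$ equal 1 on $S_1$. The commutator $[\Delta^2,\zeta]$ has order three, so

$$\|\zeta\omega_n\|\le C\|(1+\Delta^2)(\zeta\omega_n)\|_{H^{-4}(\mathbb R^2)}\to0 .$$

This contradicts the normalization on $S_1$. ∎

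*Proof of Theorem 2.* We first prove contraction. For each $x$, choose a dyadic $h$ with $10h\le\rho(x)<20h$, and a point $z\in h\mathbb Z^2$ with $|x-z|\le h/2$. Call $\Pi=S(z,h)$ a patch.

On the closure of $\Pi$ we have $8\le\rho/h\le24$, so $\theta(\rho/h)=1$ at its nine lattice points. Since $\Pi\subset S(x,\rho(x))$ and $h\le R$,

$$h\operatorname{osc}(z,h)\le\kappa\nu,\qquad\sigma h^2\le\kappa\nu. \tag{15}$$

There are finitely many patches, and each point lies in at most eight of them. Intersecting patches have comparable sizes, and the middle halves of the patches cover the torus. Normalizing rescaled copies of one bump function therefore gives a partition of unity $\chi_\Pi\in C_c^\infty(\Pi)$ with $|\nabla^j\chi_\Pi|\le Ch^{-j}$ for $j\le2$. Put

$$|w|_\Pi^2=\|\nabla^2w\|_{L^2(\Pi)}^2+h^{-2}\sum_{z'\in\overline\Pi\cap h\mathbb Z^2}|w(z')|^2 .$$

For $h=1$ this is equivalent to the squared $H^2(\Pi)$ norm, because the nine values determine an affine function. The algebra property and scaling give

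$$\|\nabla^2(\chi_\Pi\,w\otimes w)\|\le Ch\,|w|_\Pi^2,\qquad\|\nabla w\|^2_{L^2(\Pi)}\le Ch^2|w|_\Pi^2 .$$

Also $\nu\sum_\Pi|w|_\Pi^2\le8\nu D+9\Sigma$. Insert the partition of unity in (9) and use (10) and (15). This yields

$$|B_\omega(w)|+\sigma E\le C_0\kappa\,(\nu D+\Sigma),$$

with $C_0$ independent of $\kappa$. Fix $\kappa=\min\{1/(2C_0),1/64\}$. Then

$$\mathcal Q_v(w)-\langle c,w\rangle\ge\sigma E+\tfrac12(\nu D+\Sigma). \tag{16}$$

This proves (3). Each sensor supplies two readings, so (4) gives $N\ge m/2$.

We now count the sensors. If $\theta(\rho(z)/h)>0$, then $3h<\rho<33h$ on $S(z,h/2)$. These squares have bounded overlap, and hence

$$N\le C\int\rho^{-2}\,dx. \tag{17}$$

To compare this integral with $m$, we use a chaining estimate. There is an absolute $M\ge1$ such that

$$\operatorname{osc}(x,2r)\le\frac M2\,\max_{|y-x|\le2r}\operatorname{osc}(y,r/2). \tag{18}$$

Indeed, cover $S(x,2r)$ by squares of half-side $r/2$ whose centers are spaced by $r/2$. On the overlap of two neighbors, their best approximations differ by at most the sum of their oscillations. Equivalence of norms on $\mathcal P$ extends this bound to $S(x,2r)$, and summing along chains of neighbors gives (18).

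Take $K$ from the Lemma for this $M$. With a large absolute constant $\Lambda$ chosen below, set

$$\tilde R=\min\{\Lambda\sqrt{\nu/\sigma},\,1/8\},\qquad\tilde\rho=\rho_{K,\tilde R}.$$

Monotonicity of $\operatorname{osc}$ shows that $\rho\ge\min\{\kappa/K,\sqrt\kappa/\Lambda\}\,\tilde\rho$. It therefore suffices to bound $\int\tilde\rho^{-2}$.

Choose points $y_1,y_2,\dots$ successively, with $y_i$ minimizing $\tilde\rho$ on the compact set

$$F_i=\{y:\ |y-y_j|\ge8\tilde\rho(y)\ \text{for all }j<i\}.$$

This selection is a version of the doubling argument of Ref. [15]. The radii $r_i=\tilde\rho(y_i)$ are nondecreasing, and the squares $S(y_i,2r_i)$ are disjoint. The process therefore stops after finitely many points, say $I$.

We claim that $\tilde\rho\ge r_i/2$ on $S(y_i,4r_i)$. A point $y$ of this square with $\tilde\rho(y)<r_i/2$ cannot belong to $F_i$. Hence $|y-y_j|<4r_i$ for some $j<i$. Then $|y_i-y_j|<8r_i$, contrary to $y_i\in F_i$. The claim and (18) give

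$$\operatorname{osc}(y_i,2r_i)\le MK\nu/r_i. \tag{19}$$

There are three cases.

(i) If $r_i<\tilde R$, then $r_i\operatorname{osc}(y_i,r_i)=K\nu$. By (19), the Lemma supplies a field supported in $S(y_i,2r_i)$ with $\mathcal Q_v<0$.

(ii) If $r_i=\Lambda\sqrt{\nu/\sigma}$, rescale one fixed nonzero field $\nabla^\perp\psi$ to this square. By (10) and (19), it satisfies

$$\mathcal Q_v\le C(1+MK)\,\nu r_i^{-2}E=C(1+MK)\,\Lambda^{-2}\sigma E .$$

Choose $\Lambda$ so that the right side is less than $\sigma E$.

(iii) If $r_i=1/8$, then $i=1$, since no two points of the torus are at distance 1.

The fields in (i) and (ii) have disjoint supports, so $\mathcal Q_v<\sigma E$ on their span. Thus $I\le m+1$.

For any point $y$, let $j$ be the first index with $|y-y_j|<8\tilde\rho(y)$. Then $y\in F_j$, so

$$\tilde\rho(y)\ge\max\{r_j,\,|y-y_j|/8\},\qquad|y-y_j|<8\tilde R .$$

Integration gives

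$$\int\tilde\rho^{-2}dx\le C\sum_{j=1}^I\Big(1+\log\frac{\tilde R}{r_j}\Big).$$

By (11), $\tilde R/r_j\le1+C\|\omega\|/\sqrt{\nu\sigma}$. Together with (17), this proves (13).

For (14) we use the counting argument of Birman and Solomyak [16]. The set where $\rho=R$ contributes at most $\sigma/(\kappa\nu)$ to the integral in (17). For dyadic $r$, choose a maximal $r$-separated subset of $\{r/2<\rho\le r,\ \rho<R\}$, with $n_r$ points. This level set contributes at most $16n_r$.

At each chosen point $x$, Poincaré's inequality gives

$$\kappa\nu=\rho\operatorname{osc}(x,\rho)\le Cr^{j+1}\|\nabla^j\omega\|_{L^2(S(x,r))},\qquad j=0,1,2.$$

These squares have bounded overlap, so

$$n_r\le C\min\big\{r^{-2},\ r^{2j+2}\|\nabla^j\omega\|^2/\nu^2\big\}.$$

Summing the two geometric series proves (14). ∎

We now let the sensors be reselected from $v(t)$ at every instant. For the Navier–Stokes equations, define the Grashof number by $G=\nu^{-2}\sup_t\|f(t)\|$.

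**Theorem 3.** *Let $f\in L^\infty(0,\infty;L^2)$, and let $u(0),v(0)\in H^1$ be arbitrary admissible states. With coupling (6) or (12), system (1) has a global solution, weak for Burgers' equation and strong for the Navier–Stokes equations, such that*

$$E(t)\le e^{-2\sigma t}E(0).$$

*In the Navier–Stokes case every strong solution obeys this bound. Once $E(t)\le\kappa\nu\sigma$, the upper bounds in (13) and (14) also hold when evaluated on the true flow $u(t)$. For $\sigma=\nu(1+G)^{2/3}$,*

$$\limsup_{t\to\infty}N(t)\le C(1+G),\qquad\limsup_{T\to\infty}\Big(\frac1T\int_0^TN^3dt\Big)^{1/3}\le C(1+G)^{2/3}. \tag{20}$$

*Proof.* Take Galerkin approximations of $w$ in eigenfunctions of the Laplacian, and compute the sensors from $v=u+w$. The coupling depends continuously on the state. For (12) this follows from (11). For (6), the sensor positions depend continuously on $v\in C^0$ because $p'\le-\sigma$, and new sensors enter only at $x=1$, where $w=0$.

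Relations (7) and (16) hold for all states, so the approximations are global and satisfy the decay bound. On a fixed time interval we also have the following estimates, with constants depending on the data.

For Burgers' equation, $|q|\le4W$ and $W\le C(1+\|w_x\|^{1/2})$. Hence (7) bounds $w$ in $L^2_tH^1_x$. Since $N\le2W/(3\nu)$, we have $\|c\|_{H^{-1}}\le C(1+\|w_x\|^{3/2})$. Thus $w_t$ is bounded in $L^{4/3}_tH^{-1}_x$.

For the Navier–Stokes equations, (16) bounds $w$ in $L^2_tH^2_x$. By (11), the number and strengths of the sensors stay bounded. Thus $w_t$ is bounded in $L^2_tL^2_x$.

The Aubin–Lions lemma [17] gives a subsequence converging strongly in $L^2_tC^0_x$ in the first case and in $L^2_tH^{3/2}_x$ in the second. Continuity and the bounds above allow passage to the limit in the coupling. The decay estimate passes to the limit as well. Every strong Navier–Stokes solution satisfies (2), and hence the same estimate.

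If $E\le\kappa\nu\sigma$, then (11) gives $1/\rho_v\le1/\rho_u+1/R\le2/\rho_u$. Both upper bounds were proved for the integral in (17), so they apply with $u$ in place of $v$. Finally, the vorticity $\omega_u$ of the drive satisfies

$$\frac d{dt}\|\omega_u\|^2+\nu\|\nabla\omega_u\|^2\le\nu^3G^2 .$$

Therefore $\limsup\|\omega_u\|\le\nu G$, and the long-time average of $\|\nabla\omega_u\|^2$ is at most $\nu^2G^2$. The cases $j=0$ and $j=1$ of (14) give (20). ∎

The exponent $2/3$ is optimal for contractive couplings. Take a nonzero smooth circular vortex $U$ with compact support in $S(0,1)$. After multiplication by a large constant, every rescaled copy $(\nu/r)\,U((x-x_0)/r)$ satisfies the hypotheses of the Lemma.

Place $n$ copies in disjoint squares of half-side $2r$. The resulting field $v$ is a steady solution with force $-\nu\Delta v$, and

$$G=C\sqrt n\,r^{-2},\qquad m(v,0)\ge n .$$

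With $n\asymp r^{-2}$, statement (4) shows that every contractive coupling needs at least of order $G^{2/3}$ readings at this flow.

Adaptivity is necessary to reach this order with point sensors. Any $N$ fixed points miss a square of side comparable to $N^{-1/2}$. A single vortex placed there has $G\le CN$, and the unstable field from the Lemma vanishes at every sensor. A fixed array that is contractive at all steady flows of Grashof number at most $G$ therefore needs $N\ge G/C$. Table I collects these counts.

**TABLE I.** Order of the number of sensors for periodic two-dimensional flow at large $G$.

| Coupling | Number of sensors |
|---|---|
| Uniform nudging [4] | $G\log G$ sufficient |
| Contractive, fixed points | $G$ necessary in the worst case |
| Contractive, arbitrary linear readings | $G^{2/3}$ necessary in the worst case |
| Coupling (12), time average | $G^{2/3}$ sufficient |
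| Coupling (12), each individual flow | minimal up to a logarithmic factor |

In conclusion, we have constructed two adaptive couplings that synchronize exponentially from arbitrary initial states. They read only point values of the drive, and they select their sensors from the response alone. At every state, their number of sensors is close to the minimum over all linear measurements. The bound is $2m+2$ for Burgers' equation, and it is within a logarithmic factor of $1+m$ for two-dimensional flow.

These results concern the synchronization part of Ref. [3]. They apply to the viscous equations at any Reynolds number, and we do not analyze a discrete shock-capturing scheme. The counts refer to the sensors active at one instant, whose positions change with the flow. The lower bounds concern contraction in the stated norms, and schemes that tolerate transient error growth, for example by scanning the domain [9], may use fewer sensors. We do not know whether a different placement can remove the logarithm in (13).
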